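\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inverse scattering at fixed frequency for axisymmetric media\\ with a single incident wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

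\begin{document}
\maketitle

\begin{abstract}
We ask whether an axisymmetric refractive index in $\R^3$ can be identified from the far field of one incident wave at one frequency. The unknown and the data both depend on two variables. We prove that one oblique plane wave, at any frequency, determines a penetrable body of revolution and its variable index among all bounded media with the same axis. The body may be any strictly convex body of revolution, or one of a larger class. Its contrast must be real and have a definite sign near the boundary, and it may be arbitrarily large and rough inside. The statement is known to be false for incidence along the axis. For bodies of arbitrary shape, and for all axisymmetric indices $n\geq 1$ other than $1$, we obtain uniqueness outside countable sets of angles and frequencies. We also give an explicit Herglotz wave which determines every axisymmetric medium. In a first part, we complexify the azimuthal angular momentum and show that the far field of one plane wave determines, in each high mode, the scattering operator on a whole Krylov space. In a second part, we prove that these Krylov spaces are dense for enough values of the angular momentum.
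\end{abstract}

\section{Introduction}

This paper is concerned with the amount of information contained in a single scattering experiment. A time-harmonic wave $u^i$ of wave number $k>0$ is sent on a medium of refractive index $n$, and the total field $u=u^i+u^s$ solves
\begin{equation}\label{Helmholtz}
 \Delta u+k^2n\,u=0\ \text{ in }\R^3,\qquad \partial_{|x|}u^s-iku^s=o(|x|^{-1}).
\end{equation}
We always assume that $n\in L^\infty(\R^3)$, that $\Re n\geq0$ and $\Im n\geq 0$, and that $n-1$ has compact support. What is measured is the far field $u_\infty$, defined by
$$
 u^s(x)=\frac{e^{ik|x|}}{|x|}\big(u_\infty(\hat x)+o(1)\big),\qquad \hat x=x/|x|\in\Sp .
$$
When $u^i$ is the plane wave $e^{ikx\cdot d}$, $d\in\Sp$, we write $u_\infty(\hat x,d)$. We refer to \cite{CK,Ki} for the direct problem.

By the work of Nachman, Novikov and Ramm \cite{Na,No,Ra1}, the far fields of \emph{all} plane waves at one frequency determine $n$. A single far field is a function of two variables and cannot determine a general index, so uniqueness theorems with one wave need some structure. For spherically symmetric media, one plane wave gives all the others by rotation (see \cite{HLL}). Corners make it possible to recover convex polygonal or polyhedral supports \cite{HSV,EH} and certain piecewise constant indices \cite{BlLi}. Elschner and Hu \cite{EH} asked whether one plane wave determines the shape of a general penetrable obstacle. Wu and Yang \cite{WY} recently answered in the negative, with two strictly convex analytic bodies of the same constant index. Diao, Fei and Liu \cite{DFL} found uncountably many smooth indices $n\geq1$ with a common far field. In both constructions the media can be taken axisymmetric, with the wave travelling \emph{along} the axis.

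We consider here the class $\A$ of indices which are invariant under the rotations about the $x_3$-axis. In cylindrical coordinates $(\rho,\varphi,z)$ this means that $n=n(\rho,z)$. If $d$ is not parallel to the axis, then $n$ and $u_\infty(\cdot,d)$ both depend on two variables, and the following question is formally determined.

\medskip
\centerline{\emph{Does one far field at one frequency determine an index $n\in\A$?}}
\medskip

The closest earlier result is due to Borges and Lai \cite{BL}, who gave a positive answer for \emph{sound-soft} obstacles of revolution with a known axis. They apply Schiffer's argument to the azimuthal modes of the plane wave, which would produce infinitely many Dirichlet eigenfunctions with one eigenvalue. That argument does not apply to penetrable media, for which the question has, to our knowledge, remained open.

Let us describe the media for which we answer it at every frequency. We call $D\subset\R^3$ an \emph{admissible body} if
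\begin{equation}\label{Body}
 D=\{\rho<a,\ \alpha(\rho)<z<\beta(\rho)\},
\end{equation}
where $\alpha,\beta\in C([0,a])$, $\alpha<\beta$ on $[0,a)$, $\alpha(a)=\beta(a)$, and where, near $\rho=a$, the function $\alpha$ is convex and nondecreasing and $\beta$ is concave and nonincreasing. Every convex body of revolution with a single widest parallel is admissible, for instance a strictly convex body, a cone or a lens. So are many nonconvex bodies, such as a biconcave disc. Our assumption on $n\in\A$ is the following.

\begin{description}
\item[(B)] The index $n$ is real and equals $1$ outside an admissible body $D$. For some $s\geq0$ and $c,C>0$, one of the two functions $V=\pm(n-1)$ satisfies
$$
 c\,w\leq V\leq C\,w,\qquad w:=\big((z-\alpha(\rho))(\beta(\rho)-z)\big)^s,
$$
almost everywhere in $D$ outside some compact subset of $D$.
\end{description}

For $s=0$, this says that the contrast jumps across $\partial D$ with a fixed sign. Positive values of $s$ allow it to vanish at the boundary. Away from $\partial D$, the contrast is merely bounded and may change sign. We put a tilde on all objects attached to a second index $\tilde n$. Our main result is

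\begin{theorem}\label{Main}
Let $n\in\A$ satisfy (B). Let $k>0$ and let $d\in\Sp$ be neither parallel nor perpendicular to the axis. If $\tilde n\in\A$ satisfies $\tilde u_\infty(\hat x,d)=u_\infty(\hat x,d)$ for all $\hat x\in\Sp$, then $\tilde n=n$.
\end{theorem}

The competitor $\tilde n$ is any element of $\A$: it may be absorbing and its support is arbitrary. In particular, both the shape of the body and the index inside it are recovered. The examples of \cite{WY} with transmission coefficient $1$ satisfy (B), so the theorem is false when $d$ is parallel to the axis.

All the geometric assumptions can be dropped at the price of countably many exceptions. We keep only a sign condition, which is implied by (B).

\begin{description}
\item[(S)] The index $n$ is real and $n\not\equiv1$. There is a bounded open axisymmetric set $O$, possibly empty, such that one of the two functions $V=\pm(n-1)$ satisfies $V\geq0$ outside $O$ and $V\geq c>0$ in a neighbourhood of $\partial O$.
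\end{description}

This covers all indices $n\not\equiv 1$ with $n\geq1$ or with $n\leq1$, as well as bodies of any shape and topology whose contrast has a jump of fixed sign at the boundary.

\begin{theorem}\label{Main2}
Let $n\in\A$ satisfy (S). Let $d\in\Sp$ be such that $d_3\in(-1,1)$ is not a zero of any associated Legendre function $P_l^m$, $0\leq m\leq l$; for instance, let $d_3$ be transcendental. There is a countable set $\mathcal{E}\subset(0,\infty)$, depending only on $n$ and $d_3$, with the following property. If $\tilde n\in\A$ and $\tilde u_\infty(\cdot,d)=u_\infty(\cdot,d)$ for one wave number $k\notin\mathcal{E}$, then $\tilde n=n$.
\end{theorem}

Finally, no assumption beyond the symmetry is needed if we may choose the incident wave. Let $v(m)$ be the exponent of $2$ in the integer $m$, and set
\begin{equation}\label{Herglotz}
 u^i(x)=\int_{\Sp}e^{ikx\cdot d}\,\sum_{m\geq1}2^{-m}(d_1+id_2)^m\,d_3^{\,v(m)}\ dS(d).
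\end{equation}

\begin{theorem}\label{Main3}
Let $k>0$. Two indices in $\A$ which have the same far field for the single incident wave (\ref{Herglotz}) are equal.
\end{theorem}

\begin{remark}
The axis is assumed to be known in all three theorems. We do not know whether Theorem \ref{Main} holds at perpendicular incidence, whether $\mathcal{E}$ can be taken empty, or whether the sign condition is necessary for plane waves.
\end{remark}

We now outline the proofs. The scattering operator splits according to the azimuthal modes $e^{im\varphi}$. Each block acts on an infinite-dimensional space, and a plane wave tests it on one vector only. The problem is to recover the rest of the block.

The first step is to replace $m$ by a complex number $\nu$. This is the Complex Angular Momentum method of Regge \cite{Re}. It was combined with uniqueness theorems for holomorphic functions in a half-plane by Ramm \cite{Ra2} for radial potentials, and by Daud\'e and Nicoleau \cite{DN} for rotating black holes. In those works the equation separates into ordinary differential equations, whereas we are left with a partial differential equation in $(\rho,z)$. We control its outgoing Green operator in a region slightly thinner than a half-plane, in which a Carlson type theorem still holds. This already gives Theorem \ref{Main3}.

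The second step compares the outgoing and incoming Green operators. They are controlled in two different regions, but on the real axis their difference has size $\Gamma(\nu+1)^{-2}$, up to exponential factors. A nonzero bounded holomorphic function cannot decay that fast in either region. Hence each identity between the outgoing data of two media implies the same identity for the incoming data, and subtracting the two gives a new outgoing identity. By induction, one far field determines the whole sequence $f_\nu,\K_\nu f_\nu,\K_\nu^2f_\nu,\dots$, where $\K_\nu$ is the reactance operator of the mode $\nu$ and $f_\nu$ is its response to the plane wave. These two steps occupy Section \ref{CAM}.

The third step is to show that $f_\nu$ is a cyclic vector of $\K_\nu$. This amounts to proving that no eigenfunction of $\K_\nu$ vanishes at the incident direction. Under (B), we prove it for generic large $\nu$ in Section \ref{Large}, by means of a Poincar\'e inequality established in Appendix \ref{Poincare}. Under (S), we prove it for generic $k$ in Section \ref{Low}, by a subharmonicity argument which reduces the question to low frequencies. We conclude in Section \ref{Inverse}.

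\section{The direct scattering problem}

\subsection{Separation of variables}

Fix $R>1$ such that the contrasts under consideration are supported in the cylinder $\mathcal{C}=\{\rho<R,\ |z|<R\}$, and put $q=k^2(n-1)$. Let $\mathcal{G}^\pm$ be the operators on $L^2(\mathcal{C})$ with kernels $e^{\pm ik|x-y|}/(4\pi|x-y|)$. Then $I-\mathcal{G}^+q$ is invertible (see \cite{Ki}) and
\begin{equation}\label{FarField}
 u_\infty(\hat x)=\frac1{4\pi}\int_{\mathcal{C}} e^{-ik\hat x\cdot y}\,\big(q(I-\mathcal{G}^+q)^{-1}u^i\big)(y)\,dy .
\end{equation}

We work in $\HH=L^2((0,R)\times(-R,R),\rho\,d\rho\,dz)$. Scalar products are linear in the first variable, and $[f,h]=\la f,\bar h\ra$ is the bilinear pairing. For $\zeta\in\R\setminus\{\pm k\}$, put $\kappa=|k^2-\zeta^2|^{1/2}$. Let $g^\pm_\nu(\zeta)$ be the operator on $L^2((0,R),\rho\,d\rho)$ with kernel
$$
 I_\nu(\kappa\rho_<)K_\nu(\kappa\rho_>)\quad\text{if }|\zeta|>k,\qquad
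 \pm\frac{i\pi}{2}J_\nu(\kappa\rho_<)H^\pm_\nu(\kappa\rho_>)\quad\text{if }|\zeta|<k.
$$
Here $\rho_<=\min(\rho,\rho')$, $\rho_>=\max(\rho,\rho')$, and $H^+_\nu$, $H^-_\nu$ are the Hankel functions of the first and second kind. All the facts we use about Bessel functions can be found in \cite{Wa}. Let $\Pi_\zeta$ be the rank one operator on $L^2(-R,R)$ with kernel $e^{i\zeta(z-z')}$. For $\Re\nu>0$ and for $\nu=0$, we define
\begin{equation}\label{Green}
 G^\pm_\nu=\frac1{2\pi}\int_\R g^\pm_\nu(\zeta)\otimes\Pi_\zeta\,d\zeta,\qquad T^\pm_\nu=q(I-G^\pm_\nu q)^{-1},
\end{equation}
the latter when the inverse exists. The Fourier transform in $z$ and Graf's addition formula give $\mathcal{G}^\pm(fe^{im\varphi})=(G^\pm_{|m|}f)e^{im\varphi}$ for $m\in\Z$. In particular $T_m^+$ exists for every integer $m\geq0$.

For $t\in[-1,1]$, we introduce the free waves $\psi_\nu(t)\in\HH$ given by
$$
 \psi_\nu(t)=\rho^\nu\Lambda_\nu\big(k\rho\sqrt{1-t^2}\big)e^{iktz},\qquad
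 \Lambda_\nu(y)=\frac{\Gamma(\nu+1)}{(y/2)^{\nu}}J_\nu(y)=\sum_{j\geq0}\frac{(-y^2/4)^j}{j!\,(\nu+1)_j},
$$
and the reduced amplitude
$$
 \Phi(\nu,t,t')=[T^+_\nu\psi_\nu(t'),\psi_\nu(-t)].
$$
Suppose that $\hat x$ and $d$ have third components $t,t'$ and azimuths $\varphi,\varphi'$. The Jacobi--Anger expansion turns (\ref{FarField}) into
\begin{equation}\label{Modes}
 u_\infty(\hat x,d)=\frac12\sum_{m\in\Z}e^{im(\varphi-\varphi')}c_{|m|}(t)\,c_{|m|}(t')\,\Phi(|m|,t,t'),\qquad c_m(t)=\frac{\big(k\sqrt{1-t^2}\big)^m}{2^m\,m!}.
\end{equation}
Since $H^+_\nu+H^-_\nu=2J_\nu$, we also have
\begin{equation}\label{Jump}
 G^+_\nu-G^-_\nu=2i\gamma(\nu)B_\nu,
\end{equation}
where
$$
 \gamma(\nu)=\frac{k\,(k/2)^{2\nu}}{4\,\Gamma(\nu+1)^2},\qquad B_\nu f=\int_{-1}^1[f,\psi_\nu(-t)]\,\psi_\nu(t)\,(1-t^2)^\nu dt .
$$
We write $\nu=\sigma+i\eta$ throughout. The families $\psi_\nu(t)$ and $B_\nu$ are holomorphic for $\sigma>0$, with norms at most $Ce^{C\sigma}$.

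\subsection{Estimates on the Green operators}

\begin{lemma}\label{GreenLemma}
The operators $G^\pm_\nu$ are compact and holomorphic in $\sigma>0$, and $G_\nu^\pm\to G_0^\pm$ in norm as $\nu\downarrow0$. There are constants $C,C_0$ such that, for $\sigma\geq1$,
\begin{equation}\label{GreenEst}
 \|G^\pm_\nu\|\leq\frac{C}{|\nu|}\Big(1+\Big(\frac{C_0}{|\nu|}\Big)^{2\sigma}e^{\pm\pi\eta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let first $|\zeta|>k$ and $f\in C_c^\infty(0,R)$. The function $y=g^\pm_\nu(\zeta)f$, extended to $(0,\infty)$ by the same formula, solves $-y''-y'/\rho+(\nu^2/\rho^2+\kappa^2)y=f$. It behaves like $\rho^\nu$ at $0$ and decays exponentially at infinity. We multiply the equation by $\bar\nu\,\bar y\rho$, integrate and take real parts. This gives
$$
 \sigma\int_0^\infty\Big(|y'|^2+\Big(\kappa^2+\frac{|\nu|^2}{\rho^2}\Big)|y|^2\Big)\rho\,d\rho\leq|\nu|\int_0^R|fy|\,\rho\,d\rho,
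$$
and therefore
\begin{equation}\label{Evanescent}
 \|g^\pm_\nu(\zeta)\|\leq\frac{|\nu|}{\sigma\,(\kappa^2+|\nu|^2/R^2)},\qquad|\zeta|>k .
\end{equation}

Let now $|\zeta|<k$. From $H^\pm_\nu=\pm(J_{-\nu}-e^{\mp i\pi\nu}J_\nu)/(i\sin\pi\nu)$ and the reflection formula for $\Gamma$, the kernel of $g^\pm_\nu(\zeta)$ equals
$$
 \frac1{2\nu}\Big(\frac{\rho_<}{\rho_>}\Big)^\nu\Lambda_\nu(\kappa\rho_<)\Lambda_{-\nu}(\kappa\rho_>)
 -\frac{\pi e^{\mp i\pi\nu}}{2\sin\pi\nu}\,\frac{(\kappa^2\rho\rho'/4)^\nu}{\Gamma(\nu+1)^2}\,\Lambda_\nu(\kappa\rho)\Lambda_\nu(\kappa\rho').
$$
Assume that $\operatorname{dist}(\nu,\Z)\geq1/4$ and $\sigma\geq1/2$. Then $|(1\pm\nu)_j|\geq4^{-j}$, so the factors $\Lambda_{\pm\nu}$ are uniformly bounded. Moreover, using Stirling's formula for the second bound,
$$
 \Big|\frac{e^{\mp i\pi\nu}}{\sin\pi\nu}\Big|\leq Ce^{\pm\pi\eta-\pi|\eta|},\qquad
 |\Gamma(\nu+1)|^{-2}\leq Ce^{2\sigma}|\nu|^{-2\sigma-1}e^{\pi|\eta|}.
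$$
Thus the kernel is bounded by the right-hand side of (\ref{GreenEst}). Since it is holomorphic in $\nu$, the maximum principle extends this bound to the discs $|\nu-m|\leq1/4$, $m\geq1$. By Plancherel's theorem $\|G^\pm_\nu\|\leq\sup_\zeta\|g^\pm_\nu(\zeta)\|$, and (\ref{GreenEst}) follows.

The same formulas show that $\|g^\pm_\nu(\zeta)\|\leq C(1+\zeta^2)^{-1}$, locally uniformly in $\sigma>0$. Hence (\ref{Green}) is a norm convergent integral of compact operators which are holomorphic in $\nu$. Finally, for $0\leq\nu\leq1/4$ and bounded $y>0$, the functions $J_\nu,I_\nu$ are uniformly bounded and $H^\pm_\nu,K_\nu$ are uniformly $O(y^{-1/4})$. So $g_\nu^\pm(\zeta)\to g^\pm_0(\zeta)$ in Hilbert--Schmidt norm as $\nu\downarrow0$, and $\|g_\nu^\pm(\zeta)\|\leq C\kappa^{-1/4}$ for $\kappa\leq k$. For $\kappa>k$, (\ref{Evanescent}) gives the bound $\kappa^{-2}$. The continuity at $\nu=0$ follows by dominated convergence.
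\end{proof}

\subsection{The reduced reactance operator}

In this subsection $\nu$ is real and large, so that $\|G^\pm_\nu\|=O(1/\nu)$. We fix the incident direction and put $\tau=d_3$. Let
$$
 G^0_\nu=\tfrac12(G^+_\nu+G^-_\nu),\qquad T^0_\nu=q(I-G^0_\nu q)^{-1},\qquad \h_\nu=L^2\big((-1,1),(1-t^2)^\nu dt\big).
$$
We define $A_\nu:\h_\nu\to\HH$ by
$$
 A_\nu g=\int_{-1}^1g(t)\,\psi_\nu(t)\,(1-t^2)^\nu dt .
$$
Then $(A_\nu^*f)(t)=[f,\psi_\nu(-t)]$, which is an entire function of $t$, and $B_\nu=A_\nu A_\nu^*$. The reduced reactance operator and its response to the plane wave are
$$
 \K_\nu=A_\nu^*T^0_\nu A_\nu,\qquad f_\nu=A_\nu^*T^0_\nu\psi_\nu(\tau).
$$
They do not depend on $R$. The operator $\K_\nu$ is compact, and it is selfadjoint when $n$ is real.

Let $\V_\nu$ be the space of solutions of
\begin{equation}\label{Reduced}
 u_{\rho\rho}+\rho^{-1}u_\rho+u_{zz}+(k^2-\nu^2\rho^{-2})u=0
\end{equation}
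such that $\rho^{-\nu}u$ is smooth on $[0,\infty)\times\R$. It contains the $\psi_\nu(t)$ and the range of $A_\nu$. Let $\chi\in C_c^\infty(\mathcal{C})$ be real and axisymmetric. Multiplying (\ref{Reduced}) by $\chi^2\bar u$ and integrating, we get
$$
 \|\nabla(\chi u)\|^2+\nu^2\|\rho^{-1}\chi u\|^2-k^2\|\chi u\|^2=\|u\nabla\chi\|^2 .
$$
Hence
\begin{equation}\label{Caccioppoli}
 \|\chi u\|\leq2R\,\nu^{-1}\|u\nabla\chi\|,\qquad u\in\V_\nu,\quad\nu\geq2kR .
\end{equation}

\begin{lemma}\label{Positivity}
Assume (S), with $V=\pm(n-1)$. For $\nu$ large enough and all $g\in\h_\nu$,
\begin{equation}\label{Coercive}
 \tfrac12k^2\,\big\||V|^{1/2}A_\nu g\big\|^2\leq\pm\la\K_\nu g,g\ra\leq2k^2\,\big\||V|^{1/2}A_\nu g\big\|^2 .
\end{equation}
The operator $\K_\nu$ is then injective, and $f_\nu$ is cyclic for $\K_\nu$ if and only if no eigenfunction of $\K_\nu$ vanishes at $\tau$.
\end{lemma}

\begin{proof}
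Let $u=A_\nu g$. Choose $\chi$ equal to $1$ on $O$, with $V\geq c$ on the support of $\nabla\chi$. By (\ref{Caccioppoli}), $\int_O|u|^2\leq C\nu^{-2}\int|V||u|^2$. Since $V\geq 0$ outside $O$, we obtain $\int V|u|^2=(1+O(\nu^{-2}))\int|V||u|^2$. Moreover $T^0_\nu-q=q(I-G^0_\nu q)^{-1}G^0_\nu q$, so that
$$
 |\la(T_\nu^0-q)u,u\ra|\leq Ck^4\|G_\nu^0\|\int|V||u|^2 .
$$
This proves (\ref{Coercive}). The function $\rho^{-\nu}A_\nu g$ is real-analytic, and its restriction to $\rho=0$ is a Fourier transform of $(1-t^2)^\nu g$. It cannot vanish on a set of positive measure unless $g=0$. Thus $\K_\nu$ is injective.

If $\K_\nu h=\mu h$, then $h$ is entire and
$$
 \la h,f_\nu\ra=\la T^0_\nu A_\nu h,\psi_\nu(\tau)\ra=(\K_\nu h)(\tau)=\mu\,h(\tau).
$$
A vector is cyclic for a compact selfadjoint operator exactly when it is orthogonal to no eigenvector. Since $\mu\neq0$, the last assertion follows.
\end{proof}

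The sign of $\K_\nu$ has no effect on cyclicity. In Sections \ref{Large} and \ref{Low} we therefore write the proofs for $V=n-1$. In the other case, $\K_\nu$ is to be replaced by $-\K_\nu$.

\section{Complexification of the angular momentum}\label{CAM}

\subsection{A theorem of Carlson type}

The bound (\ref{GreenEst}) for $G^+_\nu$ degenerates near the positive imaginary axis, so we remove a thin neighbourhood of that half-axis. Write $\nu-1=p=re^{i\theta}$, with $|\theta|\leq\pi/2$ and $r$ large, and set
$$
 \omega(\nu)=p\,\Big(\log p+\frac{i\pi}2\Big)^{3/4},\qquad\text{so that}\quad
 \arg\omega=\theta+\frac34\arctan\frac{\theta+\pi/2}{\log r}.
$$
The argument of $\omega$ increases with $\theta$. It equals $-\pi/2$ at $\theta=-\pi/2$, and it equals $\pi/2$ at an angle $\Theta(r)$ such that $\pi/2-\Theta(r)\sim3\pi/(4\log r)$. We define
$$
 \OO^+=\{1+re^{i\theta}:\ r>r_0,\ -\pi/2<\theta<\Theta(r)\},\qquad\OO^-=\{\bar\nu:\ \nu\in\OO^+\}.
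$$
On $\OO^+\cap\{\eta>0\}$ we have $2\sigma\log(|\nu|/C_0)\geq(3\pi/2+o(1))\,r\geq\pi\eta$. Hence, for $r_0$ large, Lemma \ref{GreenLemma} gives $\|G^\pm_\nu\|\leq C/|\nu|$ on the closure of $\OO^\pm$. Increasing $r_0$, we see that $T^\pm_\nu$ and $\tilde T_\nu^\pm$ are holomorphic and bounded there.

\begin{lemma}\label{Carlson}
Let $F$ be holomorphic on the closure of $\OO^+$, or on that of $\OO^-$, with $|F(\nu)|\leq Ce^{C\sigma}$. Then $F\equiv0$ in each of the following cases.
\begin{enumerate}
\item[(i)] There is $c>0$ such that $|F(\nu)|\leq e^{-c\nu\log\nu}$ for all large real $\nu$.
\item[(ii)] $F$ vanishes at all large integers of an arithmetic progression $m_0+N\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we only consider $\OO^+$. After multiplication by $C^{-1}e^{-C\nu}$, we may assume that $|F|\leq1$.

(i) We have $\Re\omega=0$ on $\partial\OO^+$, except on the arc $r=r_0$, where $\Re\omega\leq c_1$ for some $c_1>0$. Let $M>0$. The function $Fe^{M\omega}$ is bounded by $e^{Mc_1}$ on $\partial\OO^+$. It is also bounded on the real axis, because $\omega=o(\nu\log\nu)$. The real axis cuts $\OO^+$ into two pieces, each contained in a quadrant, and $Fe^{M\omega}$ has order less than $2$. By the Phragm\'en--Lindel\"of principle it is bounded on both pieces. The maximum principle for bounded functions then gives $|F|\leq e^{M(c_1-\Re\omega)}$ on $\OO^+$. Letting $M\to\infty$, we find that $F=0$ on the open set where $\Re\omega>c_1$, hence everywhere.

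(ii) Increasing $r_0$, we may assume that $r_0\in\frac12+\N$ and that $F$ vanishes at all points of the progression in $\OO^+$. Then $F_1=F/\sin(\pi(\nu-m_0)/N)$ is holomorphic and $O(e^{-\pi|\eta|/N})$. Since $|p^{-p/N}|\leq e^{\pi|\eta|/(2N)}$, the function $p^{-p/N}F_1$ is bounded on $\OO^+$ and satisfies (i).
\end{proof}

Case (ii) is an adaptation of Carlson's theorem \cite{Ti}. In case (i), it is essential that only one of the two imaginary half-axes is avoided. The statement is false on $\OO^+\cap\OO^-$, as the function $\Gamma(\nu+1)^{-2}$ shows.

\subsection{A first uniqueness result}

We shall use the uniqueness theorem for full data in the following form.

\begin{theorem}[\cite{Na,No,Ra1}; see \cite{Ki} for bounded complex indices]\label{Full}
Let $n,\tilde n$ be indices as in the Introduction, and let $k>0$. If $u_\infty(\hat x,d)=\tilde u_\infty(\hat x,d)$ for all $\hat x,d\in\Sp$, then $n=\tilde n$.
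\end{theorem}

\begin{prop}\label{HighModes}
Let $n,\tilde n\in\A$. If $\Phi(m,\cdot,\cdot)=\tilde\Phi(m,\cdot,\cdot)$ for all large integers $m$, then $n=\tilde n$.
\end{prop}

\begin{proof}
Fix $t,t'$. By Lemma \ref{Carlson} (ii), $\Phi(\nu,t,t')=\tilde\Phi(\nu,t,t')$ on $\OO^+$. By Lemma \ref{GreenLemma} and the analytic Fredholm theorem, both sides are meromorphic in $\sigma>0$, so they agree there. Since $I-G^+_mq$ and $I-G_m^+\tilde q$ are invertible for all integers $m\geq0$, both sides are regular at the positive integers and continuous as $\nu\downarrow0$. All the terms of (\ref{Modes}) therefore coincide, and Theorem \ref{Full} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
For $j\geq0$ and $|t|<1$, put
$$
 F_{j,t}(\nu)=\int_{-1}^1(\Phi-\tilde\Phi)(\nu,t,y)\,y^j\,(1-y^2)^\nu\,dy .
$$
By (\ref{Modes}), for $m\geq1$, the $m$-th Fourier coefficient of the difference of the two far fields is a nonzero multiple of $F_{v(m),t}(m)$. Hence $F_{j,t}$ vanishes at the positive integers of the progression $2^j+2^{j+1}\Z$, and $F_{j,t}\equiv0$ by Lemma \ref{Carlson} (ii). As $j$ is arbitrary, the Weierstrass approximation theorem gives $\Phi=\tilde\Phi$ for all large real $\nu$. We conclude by Proposition \ref{HighModes}.
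\end{proof}

\subsection{From one plane wave to a Krylov space}

We come to the main point of this section. No sign condition is needed here.

\begin{theorem}\label{Krylov}
Let $n,\tilde n\in\A$, and suppose that $u_\infty(\cdot,d)=\tilde u_\infty(\cdot,d)$ for one direction $d$ with $\tau=d_3\in(-1,1)$. Then, for all sufficiently large real $\nu$,
$$
 \K_\nu^jf_\nu=\tilde\K_\nu^j\tilde f_\nu\qquad\text{for all }j\geq0 .
$$
\end{theorem}

\begin{proof}
Fix $t\in(-1,1)$. For $\bullet\in\{+,-,0\}$ and $j\geq0$, we set
$$
 M^\bullet_j(\nu)=\big[T^\bullet_\nu(B_\nu T^\bullet_\nu)^j\psi_\nu(\tau),\psi_\nu(-t)\big],\qquad\delta_j^\bullet=M_j^\bullet-\tilde M_j^\bullet .
$$
The function $\delta_j^\pm$ is holomorphic on the closure of $\OO^\pm$ and bounded there by $C_je^{C_j\sigma}$. We claim that $\delta_j^+\equiv0$ for all $j$.

By (\ref{Modes}) and our hypothesis, $\delta_0^+$ vanishes at all large integers. Hence $\delta_0^+\equiv0$ by Lemma \ref{Carlson} (ii). For large real $\nu$, the resolvent identity and (\ref{Jump}) give $T^-_\nu=T^+_\nu-2i\gamma\,T^+_\nu B_\nu T^-_\nu$. We iterate this identity once and insert the result in each of the $j+1$ factors $T_\nu^-$ of $M_j^-$. Doing the same for $\tilde n$, we obtain
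\begin{equation}\label{Expansion}
 \delta_j^-=\delta_j^+-2i(j+1)\,\gamma\,\delta_{j+1}^++O\big(\gamma^2e^{C_j\nu}\big),\qquad\nu\to+\infty .
\end{equation}
Recall that $\gamma(\nu)=e^{-2\nu\log\nu+O(\nu)}$, and suppose that $\delta_j^+\equiv0$. Then (\ref{Expansion}) shows that $\delta_j^-=O(\gamma e^{C\nu})$ on the real axis. By Lemma \ref{Carlson} (i) in $\OO^-$, we get $\delta_j^-\equiv0$. Returning to (\ref{Expansion}) and dividing by $\gamma$, we find that $\delta_{j+1}^+=O(\gamma e^{C\nu})$. By Lemma \ref{Carlson} (i) in $\OO^+$, we get $\delta_{j+1}^+\equiv0$. The claim follows by induction.

Since $G^+_\nu-G^0_\nu=i\gamma B_\nu$ and $\gamma\|B_\nu\|\to0$, we have for large real $\nu$ the convergent series
\begin{equation}\label{Series}
 T^0_\nu=\sum_{l\geq0}(-i\gamma)^l\,T^+_\nu(B_\nu T^+_\nu)^l,\qquad T^+_\nu=\sum_{l\geq0}(i\gamma)^l\,T^0_\nu(B_\nu T^0_\nu)^l .
\end{equation}
The first one gives $\delta_j^0=\sum_l\binom{j+l}{l}(-i\gamma)^l\delta^+_{j+l}=0$. Finally $B_\nu=A_\nu A_\nu^*$, so that $M_j^0(\nu)=(\K_\nu^jf_\nu)(t)$.
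\end{proof}

\section{The reactance operator for large angular momentum}\label{Large}

In this section we assume (B) and $0<|\tau|<1$. After a dilation, which only changes the value of $k$, we may take $a=1$ in (\ref{Body}). The parameter $\nu$ is real and large, and constants do not depend on it. We denote by $L^2_w$ the $L^2$ space of the meridian section of $D$ with the measure $w\rho\,d\rho\,dz$, and by $\|\cdot\|_w$ its norm.

The weight $w$ is bounded below on compact subsets of $D$. By (\ref{Caccioppoli}), such a subset contributes only a fraction $O(\nu^{-2})$ of $\|u\|_w^2$ when $u\in\V_\nu$. So (B) and (\ref{Coercive}) give
\begin{equation}\label{Equivalence}
 c\,\|A_\nu g\|_w^2\leq\la\K_\nu g,g\ra\leq C\,\|A_\nu g\|_w^2 .
\end{equation}
The shape of $D$ enters only through the following inequality.

\begin{prop}\label{PoincareProp}
There are numbers $\varepsilon_\nu\to0$ such that, for $\nu$ large and all $u\in\V_\nu$,
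$$
 \min_{\lambda\in\C}\|u-\lambda\psi_\nu(0)\|_w\leq\varepsilon_\nu\|\partial_zu\|_w .
$$
\end{prop}

\begin{proof}
See Appendix \ref{Poincare}.
\end{proof}

\subsection{A division lemma}

Let $\mu_0(\nu)\geq\mu_1(\nu)\geq\dots>0$ be the eigenvalues of $\K_\nu$, and let $(h_j)$ be a corresponding orthonormal basis of eigenfunctions. For $h\in\h_\nu$ we put
$$
 \|h\|_*=\sup\big\{|\la h,g\ra|:\ \la\K_\nu g,g\ra\leq1\big\}=\Big(\sum_j\mu_j^{-1}|\la h,h_j\ra|^2\Big)^{1/2}.
$$
Suppose that $\|h\|_*<\infty$. By (\ref{Equivalence}) and the Riesz representation theorem, there is $v\in L^2_w$ such that $\la h,g\ra=\la v,A_\nu g\ra_w$ for all $g$. More precisely,
\begin{equation}\label{Riesz}
 h(t)=\la v,\psi_\nu(t)\ra_w,\qquad\|v\|_w\leq C\|h\|_*,\qquad\max_{[-1,1]}|h|\leq C\|h\|_* .
\end{equation}
The last bound holds because $\rho\leq1$ on $D$. In particular $h$ is entire.

The $h_j$ are orthogonal for both norms $\|\cdot\|$ and $\|\cdot\|_*$. We study their zeros by dividing them out, a device familiar from the theory of doubly orthogonal systems of analytic functions (see \cite{GPS}).

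\begin{lemma}\label{Division}
Let $\|h\|_*<\infty$ and suppose that $h(t_0)=0$ for some $t_0\in(-1,1)$. Then
$$
 \|h/(t-t_0)\|_*\leq C\varepsilon_\nu\|h\|_* .
$$
\end{lemma}

\begin{proof}
We may assume that $k\varepsilon_\nu\leq1/2$. If $u\in\V_\nu$ is orthogonal to $\psi_\nu(0)$ in $L^2_w$, then Proposition \ref{PoincareProp} gives $\|u\|_w\leq\varepsilon_\nu\|\partial_zu\|_w$, whence
\begin{equation}\label{Shifted}
 \|u\|_w\leq2\varepsilon_\nu\|(\partial_z-ikt_0)u\|_w .
\end{equation}
In particular $\psi_\nu(t_0)$ is not orthogonal to $\psi_\nu(0)$.

Let $g\in\h_\nu$ vanish near $t_0$. We can choose $\lambda$ so that $u=A_\nu\big(g/(t-t_0)\big)-\lambda\psi_\nu(t_0)$ is orthogonal to $\psi_\nu(0)$. We have $(\partial_z-ikt_0)u=ikA_\nu g$. With $v$ as in (\ref{Riesz}), we also have $\la v,\psi_\nu(t_0)\ra_w=h(t_0)=0$. Therefore, by (\ref{Shifted}) and (\ref{Equivalence}),
$$
 |\la h/(t-t_0),g\ra|=|\la v,u\ra_w|\leq2k\varepsilon_\nu\|v\|_w\|A_\nu g\|_w\leq C\varepsilon_\nu\|h\|_*\la\K_\nu g,g\ra^{1/2}.
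$$
Such functions $g$ are dense in $\h_\nu$, and $h/(t-t_0)\in\h_\nu$. The lemma follows.
\end{proof}

\subsection{Simplicity of the spectrum and cyclicity}

\begin{prop}\label{Simple}
There is $\nu_1$ such that all the eigenvalues of $\K_\nu$ are simple for $\nu\geq\nu_1$.
\end{prop}

\begin{proof}
Let $j\geq0$. The functions $h\in\operatorname{span}(h_0,\dots,h_{j+1})$ with $h(0)=0$ form a space of dimension at least $j+1$. We can thus find such an $h\neq0$ for which $h/t$ is orthogonal to $h_0,\dots,h_{j-1}$. Since $|t|\leq1$, Lemma \ref{Division} gives
$$
 \mu_j^{-1/2}\|h\|\leq\mu_j^{-1/2}\|h/t\|\leq\|h/t\|_*\leq C\varepsilon_\nu\|h\|_*\leq C\varepsilon_\nu\,\mu_{j+1}^{-1/2}\|h\| .
$$
Hence $\mu_{j+1}\leq C^2\varepsilon_\nu^2\,\mu_j$, where $C$ does not depend on $j$.
\end{proof}

\begin{prop}\label{NonVanishing}
For each fixed $j$, we have $h_j(\tau)\neq0$ when $\nu$ is large enough.
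\end{prop}

\begin{proof}
We first show that $\mu_j(\nu)$ is not exponentially small. Let $0<\delta<1$ and fix a subspace of $C_c^\infty(-\delta,\delta)$ of dimension $j+1$. For $b$ in this subspace, let $g=(1-t^2)^{-\nu}b$. Since $\Lambda_\nu=1+O(1/\nu)$ on bounded sets,
$$
 \|g\|^2\leq(1-\delta^2)^{-\nu}\|b\|_{L^2}^2,\qquad A_\nu g=\rho^\nu\Big(\int b(t)e^{iktz}dt+O(\nu^{-1})\|b\|_{L^2}\Big).
$$
Integrating over a small rectangle in the meridian section of $D\cap\{\rho>1-\delta\}$, we get $\|A_\nu g\|_w\geq c_{j,\delta}(1-\delta)^\nu\|b\|_{L^2}$ for $\nu$ large. As $\delta$ is arbitrary, (\ref{Equivalence}) and the min-max principle yield
\begin{equation}\label{Lower}
 \liminf_{\nu\to\infty}\mu_j(\nu)^{1/\nu}\geq1 .
\end{equation}

Suppose now that $h_j(\tau)=0$ along a sequence $\nu\to\infty$, and let $h=h_j/(t-\tau)$. By Lemma \ref{Division}, $\|h\|_*\leq C\varepsilon_\nu\mu_j^{-1/2}$. Therefore
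\begin{equation}\label{Small}
 \Big|\int_{-1}^1\frac{|h_j(t)|^2}{t-\tau}\,(1-t^2)^\nu dt\Big|=|\la h,h_j\ra|\leq\mu_j^{1/2}\|h\|_*\leq C\varepsilon_\nu .
\end{equation}
By (\ref{Riesz}), both $h$ and $h_j$ are bounded by $C\mu_j^{-1/2}$. So the region $|t|\geq|\tau|/2$ contributes at most $C\mu_j^{-1}(1-\tau^2/4)^\nu$ to this integral, and also to $\|h_j\|^2=1$. This quantity tends to $0$ by (\ref{Lower}). On $|t|<|\tau|/2$, the function $1/(t-\tau)$ has a constant sign and modulus at least $1/2$. The left-hand side of (\ref{Small}) is thus at least $1/2-o(1)$, a contradiction.
\end{proof}

The threshold in Proposition \ref{NonVanishing} depends on $j$, but the one in Proposition \ref{Simple} does not. This allows us to treat all the eigenfunctions together.

\begin{coro}\label{CyclicLarge}
The vector $f_\nu$ is cyclic for $\K_\nu$ for all $\nu>\nu_1$ outside a countable set.
\end{coro}

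\begin{proof}
We identify $\h_\nu$ with $L^2(-1,1)$ through multiplication by $(1-t^2)^{\nu/2}$. Then $\K_\nu$ and $f_\nu$ are real-analytic in $\nu$. The eigenvalue $\mu_j(\nu)$ stays simple on $(\nu_1,\infty)$, so its eigenprojection $P_j(\nu)$ is real-analytic there (see \cite[Chapter VII]{Ka}). Hence
$$
 \|P_j(\nu)f_\nu\|^2=\mu_j^2\,|h_j(\tau)|^2
$$
is a real-analytic function of $\nu$. It is not identically zero by Proposition \ref{NonVanishing}, so its zeros are countable. We take the union over $j$ and apply Lemma \ref{Positivity}.
\end{proof}

\section{The reactance operator as a function of the frequency}\label{Low}

In this section $n$ and $\tau=d_3$ are as in Theorem \ref{Main2}. The angular momentum is an integer $m$, and $k$ varies.

Let $k_0\geq1$. The operator $G^0_m$ is the restriction to the $m$-th mode of the operator with kernel $\cos(k|x-y|)/(4\pi|x-y|)$. The latter is compact and entire in $k$. Hence $\|G_m^0\|\to0$ as $m\to\infty$, uniformly in the complex disc $\mathbb{D}=\{|k|<k_0\}$. Thus there is $m_0(k_0)$ such that, for $m\geq m_0(k_0)$, the formula
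$$
 (\mathsf{K}(k)g)(t)=\big[V(I-G_m^0q)^{-1}A_mg,\ \psi_m(-t)\big]
$$
defines a bounded holomorphic family of compact operators on $\h_m$, $k\in\mathbb{D}$. For real $k>0$ we have $\mathsf{K}(k)=k^{-2}\K_m$. Increasing $m_0(k_0)$, we see from its proof that Lemma \ref{Positivity} holds for all $k\in(0,k_0)$. We fix $m\geq m_0(k_0)$, and we now denote by $\mu_j(k)$ and $h_j$ the eigenvalues and normalized eigenfunctions of $\mathsf{K}(k)$, in decreasing order of the eigenvalues.

\begin{lemma}\label{LowFreq}
For each $j$ and all sufficiently small $k>0$, we have $c_jk^{2j}\leq\mu_j(k)\leq Ck^{2j}$. Moreover $\mu_j(k)$ is then simple and $h_j(\tau)\neq0$.
\end{lemma}

\begin{proof}
Let $(p_i)_{i\geq0}$ be the orthonormal polynomials of $\h_m$. Since $p_i$ is a multiple of $(1-t^2)^{-m/2}P_{m+i}^m$, we have $p_i(\tau)\neq0$. The coefficient of $k^l$ in $\psi_m(t)$ is a polynomial of degree at most $l$ in $t$. So $A_mp_i$ vanishes to order $i$ at $k=0$, and Schwarz's lemma gives $\|A_mp_i\|\leq C(|k|/2)^i$ for $|k|\leq2$. As $k\to0$, the function $k^{-i}A_mp_i$ tends to $\rho^m$ times a homogeneous polynomial of degree $i$ in $(\rho,z)$, in which the coefficient of $z^i$ is not zero. These limits are linearly independent on any set of positive measure.

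It follows from (\ref{Coercive}) that, for small $k$, we have $\la\mathsf{K}g,g\ra\leq Ck^{2j}\|g\|^2$ if $g$ is orthogonal to $p_0,\dots,p_{j-1}$, and $\la\mathsf{K}g,g\ra\geq c_jk^{2j}\|g\|^2$ if $g\in\operatorname{span}(p_0,\dots,p_j)$. The min-max principle gives the bounds on $\mu_j$, and these imply simplicity.

By the Cauchy--Schwarz inequality for the form of $\mathsf{K}$,
$$
 |\la h_j,p_i\ra|=\mu_j^{-1}|\la\mathsf{K}h_j,p_i\ra|\leq\mu_j^{-1/2}\la\mathsf{K}p_i,p_i\ra^{1/2}\leq C_jk^{i-j}.
$$
The sup norms of the $p_i$ grow polynomially in $i$. Hence $\sum_{i>j}\la h_j,p_i\ra p_i\to0$ uniformly as $k\to0$. By induction on $j$, the orthogonality of $h_j$ to $h_0,\dots,h_{j-1}$ shows that $\la h_j,p_i\ra\to0$ for $i<j$ as well. Thus $|h_j(\tau)|\to|p_j(\tau)|\neq0$.
\end{proof}

Again the threshold depends on $j$, and this time eigenvalues may cross as $k$ increases. We get around both difficulties by looking at all the offending eigenvalues at once.

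\begin{prop}\label{CyclicLow}
For $m\geq m_0(k_0)$, the vector $f_m$ is cyclic for $\K_m$ for all $k\in(0,k_0)$ outside a countable set.
\end{prop}

\begin{proof}
Let $Z$ be the set of $(k,\lambda)\in\mathbb{D}\times\C$ for which the map
$$
 \h_m\ni h\longmapsto\big(h-\lambda\mathsf{K}(k)h,\ (\mathsf{K}(k)h)(\tau)\big)\in\h_m\oplus\C
$$
is not injective. These maps form a holomorphic Fredholm family, so $Z$ is an analytic set. Its fibres over $\mathbb{D}$ are discrete, and $|\lambda|$ is bounded below on $Z$ by a positive constant. By Lemma \ref{Positivity}, for $k\in(0,k_0)$, the vector $f_m$ fails to be cyclic exactly when the fibre over $k$ is not empty. The isolated points of $Z$ are countable. It is therefore enough to prove that the union $Z_1$ of the one-dimensional components of $Z$ is empty.

Suppose that it is not, and set
$$
 U(k)=\max\{-\log|\lambda|:\ (k,\lambda)\in Z_1\},
$$
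with $U(k)=-\infty$ if there is no such $\lambda$. The function $U$ is bounded above, upper semicontinuous and not identically $-\infty$. We claim that it is subharmonic. Suppose that the maximum at $k_*$ is attained at $\lambda_*$. Near $(k_*,\lambda_*)$, the curve $Z_1$ is the zero set of a Weierstrass polynomial $\prod_{i=1}^N(\lambda-\lambda_i(k))$, with all $\lambda_i(k_*)=\lambda_*$. The harmonic function $-N^{-1}\log|\prod_i\lambda_i(k)|$ lies below $U$ near $k_*$ and equals $U$ at $k_*$. This gives the submean inequality at $k_*$, and the claim follows.

Consequently $\max_{|k|=r}U$ is a finite convex function of $\log r$. So there is a constant $L$ such that
\begin{equation}\label{Lelong}
 \max_{|k|=r}U\geq L\log r-C\qquad\text{for small }r .
\end{equation}
On the other hand, let $j\geq1$. By Lemma \ref{LowFreq}, $U(k)\leq\log\mu_j(k)\leq2j\log k+C$ for all small $k>0$. Subtracting a constant, we may assume that $U\leq0$. We apply the two-constants theorem \cite{Ran} in the slit disc $\{|k|<2r\}\setminus[r,2r)$. For small $r$, it gives
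$$
 \max_{|k|=r/2}U\leq\vartheta\,(2j\log(2r)+C),
$$
where $\vartheta>0$ is an absolute constant by scale invariance. If $2j\vartheta>L$, this contradicts (\ref{Lelong}) as $r\to0$.
\end{proof}

\section{The inverse scattering problem}\label{Inverse}

It remains to put the previous results together.

\begin{prop}\label{Criterion}
Let $n,\tilde n\in\A$ satisfy the assumptions of Theorem \ref{Krylov}. Suppose that $f_\nu$ is cyclic for $\K_\nu$ for all $\nu$ in a set $\mathcal{N}\subset\R$ whose closure contains all large integers. Then $n=\tilde n$.
\end{prop}

\begin{proof}
Let $\nu\in\mathcal{N}$ be large. By Theorem \ref{Krylov},
$$
 \tilde\K_\nu(\K_\nu^jf_\nu)=\tilde\K_\nu^{j+1}\tilde f_\nu=\K_\nu(\K_\nu^jf_\nu),\qquad j\geq0 .
$$
The vectors $\K_\nu^jf_\nu$ span a dense subspace, so $\tilde\K_\nu=\K_\nu$. By the second series in (\ref{Series}),
$$
 A_\nu^*T_\nu^+A_\nu=\sum_{l\geq0}(i\gamma)^l\K_\nu^{l+1}=A_\nu^*\tilde T_\nu^+A_\nu .
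$$
The integral kernels of these two operators on $\h_\nu$ are the continuous functions $\Phi(\nu,\cdot,\cdot)$ and $\tilde\Phi(\nu,\cdot,\cdot)$, which are therefore equal. By continuity in $\nu$, they are equal at all large integers. We conclude by Proposition \ref{HighModes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Corollary \ref{CyclicLarge}, we may apply Proposition \ref{Criterion} with $\mathcal{N}$ the complement of a countable set in $(\nu_1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $\mathcal{E}$ be the union of the exceptional sets of Proposition \ref{CyclicLow} over all integers $k_0\geq1$ and $m\geq m_0(k_0)$. It is countable and depends only on $n$ and $d_3$. If $k\notin\mathcal{E}$, then $f_m$ is cyclic for $\K_m$ for all large integers $m$, and Proposition \ref{Criterion} applies.
\end{proof}

\appendix

\section{A Poincar\'e inequality in the axial variable}\label{Poincare}

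We prove here Proposition \ref{PoincareProp}. Away from the rim $\rho=1$ we use the interior estimate (\ref{Caccioppoli}). Near the rim the vertical chords of $D$ are short, so $u$ is close to its average on each chord, and the equation controls how this average varies with $\rho$.

Put $\ell=\beta-\alpha$ and $\delta=1-\rho$. Fix $1/2\leq\rho_1<\rho_2<1$ such that the convexity and monotonicity assumptions on $\alpha,\beta$ hold on $[\rho_1,1]$. On this interval $\ell$ is concave and $\ell(1)=0$. Hence, almost everywhere,
\begin{equation}\label{Chord}
 \ell\geq c\,\delta,\qquad|\alpha'|+|\beta'|=-\ell'\leq\ell/\delta .
\end{equation}
Let $\rho_3\in(\rho_2,1)$ and $\epsilon\in(0,1/4]$ be two parameters. Constants denoted by $C$ do not depend on $\rho_3,\epsilon$, and constants denoted by $C'$ may. Neither depends on $\nu$, which is taken large in terms of $\rho_3$ and $\epsilon$.

Fix $\chi\in C_c^\infty(1/4,3/4)$ with integral $1$. For smooth functions $F$ on $[0,1]$, and with norms taken in $L^2((0,1),(y(1-y))^sdy)$, we have
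\begin{equation}\label{OneD}
 \|F\|\leq C\epsilon\|F'\|+C\|F\mathbf{1}_{(\epsilon,1-\epsilon)}\|,\qquad\Big\|F-\int_0^1F\chi\,dy\Big\|\leq C\|F'\| .
\end{equation}
The first bound follows by applying Hardy's inequality $\int_0^\infty|f|^2y^s\leq4\int_0^\infty|f'|^2y^{s+2}$ to $F$, cut off at scale $\epsilon$ near each endpoint. The second follows from the first with $\epsilon=1/4$ and the usual Poincar\'e inequality.

\medskip
\noindent\textbf{Step 1. The region $\rho<\rho_3$.} We apply the first bound in (\ref{OneD}) on each chord $z=\alpha+\ell y$. The set $\{\rho\leq\rho_3,\ \epsilon\leq y\leq1-\epsilon\}$ is a compact subset of $D$. So (\ref{Caccioppoli}) gives, for every $u\in\V_\nu$,
\begin{equation}\label{Inner}
 \|u\mathbf{1}_{\rho<\rho_3}\|_w\leq C\epsilon\|u_z\|_w+C'\nu^{-1}\|u\|_w .
\end{equation}

\medskip
\noindent\textbf{Step 2. The averages on the chords.} Recall that $\psi_\nu(0)=\rho^\nu\Lambda_\nu(k\rho)$, where $\Lambda_\nu(k\rho)\to1$ in $C^1([0,1])$. We set
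$$
 U=u/\psi_\nu(0),\qquad P(\rho)=\rho\,\psi_\nu(0)^2 .
$$
Then $P$ is comparable to $\rho^{2\nu+1}$, we have $|P'|\leq C\nu P$ on $[1/2,1]$, and (\ref{Reduced}) becomes
\begin{equation}\label{Divergence}
 (PU_\rho)_\rho+PU_{zz}=0 .
\end{equation}
We write $|F|_\rho^2=\int_{\alpha(\rho)}^{\beta(\rho)}|F(\rho,z)|^2w\,dz$ and $W(\rho)=|U_z|_\rho$. With this notation, $\|u\|_w^2=\int_0^1P|U|_\rho^2\,d\rho$ and $\|u_z\|_w^2=\int_0^1PW^2d\rho$. For $\rho_3\leq\rho<1$, let
$$
 \chi_\rho(z)=\frac1\ell\,\chi\Big(\frac{z-\alpha}{\ell}\Big),\qquad U_0(\rho)=\int U(\rho,z)\chi_\rho(z)\,dz=\int_0^1U(\rho,\alpha+\ell y)\chi(y)\,dy,
$$
where $\alpha$ and $\ell$ are evaluated at $\rho$. The function $U_0$ is bounded and locally Lipschitz. By the monotonicity of $\alpha$ and $\beta$, if $\rho_1\leq r\leq\rho$ and $z\in\operatorname{supp}\chi_\rho$, then $(r,z)$ lies in the meridian section of $D$ and
\begin{equation}\label{Weight}
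 w(r,z)\geq c\,\ell(\rho)^{2s}.
\end{equation}

Fix $\rho$ and put $X(r)=\int U(r,z)\chi_\rho(z)\,dz$ for $\rho_1\leq r\leq\rho$. Differentiating $U_0$ and using (\ref{Chord}) and (\ref{Weight}), we get
\begin{equation}\label{Derivative}
 |U_0'(\rho)|\leq|X'(\rho)|+C\delta^{-1}\ell^{1/2-s}\,W(\rho).
\end{equation}
By (\ref{Divergence}), $(PX')'=P\int U_z\,\partial_z\chi_\rho\,dz$. Hence (\ref{Weight}) gives
$$
 |(PX')'(r)|\leq C\ell^{-3/2-s}P(r)W(r),\qquad|X(r)|\leq C\ell^{-1/2-s}|U|_r .
$$
Let $\xi$ be a fixed smooth function equal to $0$ near $\rho_1$ and to $1$ near $[\rho_2,1]$. Then
$$
 P(\rho)X'(\rho)=\int_{\rho_1}^\rho\xi\,(PX')'\,dr-\int_{\rho_1}^{\rho_2}(\xi'P)'X\,dr .
$$
It follows that $|X'(\rho)|\leq C\ell^{-3/2-s}\,Y(\rho)$, where
$$
 Y(\rho)=\frac1{P(\rho)}\Big(\int_{\rho_1}^\rho PW\,dr+\nu\int_{\rho_1}^{\rho_2}P\,|U|_r\,dr\Big).
$$
For $r\leq\rho$ we have $(P(r)/P(\rho))^{1/2}\leq Ce^{-\nu(\rho-r)}$. By Young's convolution inequality,
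$$
 \Big(\int_{\rho_3}^1PY^2d\rho\Big)^{1/2}\leq C\nu^{-1}\|u_z\|_w+C\nu e^{-\nu(\rho_3-\rho_2)}\|u\|_w .
$$
Now (\ref{Chord}) and (\ref{Derivative}) give $\delta\,\ell^{s+1/2}|U_0'|\leq C(Y+\ell W)$. We have thus proved that
\begin{equation}\label{Mean}
 \Big(\int_{\rho_3}^1\delta^2|U_0'|^2P\,\ell^{2s+1}d\rho\Big)^{1/2}\leq C\ell(\rho_3)\|u_z\|_w+C'\nu^{-1}\big(\|u_z\|_w+\|u\|_w\big).
\end{equation}

\medskip
\noindent\textbf{Step 3. Conclusion.} Let $\rho_*=1-(2s+1)/\nu$, which exceeds $\rho_3$ for $\nu$ large. Subtracting a multiple of $\psi_\nu(0)$ from $u$ does not change $u_z$, so we may assume that $U_0(\rho_*)=0$. Let $\varpi=\rho^{2\nu+1}\ell^{2s+1}$.

On $(\rho_3,\rho_*)$, (\ref{Chord}) gives $\varpi'/\varpi\geq2\nu+1-(2s+1)/\delta\geq\nu$. An integration by parts, in which the boundary term at $\rho_3$ has the favourable sign, yields
$$
 \nu\int_{\rho_3}^{\rho_*}|U_0|^2\varpi\leq2\int_{\rho_3}^{\rho_*}|U_0||U_0'|\varpi .
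$$
On $(\rho_*,1)$, we have $(-\delta\ell^{2s+1})'\geq\ell^{2s+1}$, and another integration by parts yields
$$
 \int_{\rho_*}^1|U_0|^2\ell^{2s+1}\leq2\int_{\rho_*}^1\delta\,|U_0||U_0'|\,\ell^{2s+1}.
$$
On the first interval $\nu^{-1}\leq\delta$, and on the second $\rho^{2\nu+1}$ is comparable to $1$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{Hardy}
 \int_{\rho_3}^1|U_0|^2P\,\ell^{2s+1}d\rho\leq C\int_{\rho_3}^1\delta^2|U_0'|^2P\,\ell^{2s+1}d\rho .
\end{equation}
By the second bound in (\ref{OneD}), $|U|_\rho\leq C\ell\,W+C\ell^{s+1/2}|U_0|$. Combining this with (\ref{Inner}), (\ref{Mean}) and (\ref{Hardy}), we arrive at
$$
 \|u\|_w\leq C\big(\epsilon+\ell(\rho_3)\big)\|u_z\|_w+C'\nu^{-1}\big(\|u_z\|_w+\|u\|_w\big).
$$
For $\nu$ large, the term $C'\nu^{-1}\|u\|_w$ is absorbed by the left-hand side. So the best constant $\varepsilon_\nu$ in Proposition \ref{PoincareProp} is finite and satisfies $\limsup_{\nu\to\infty}\varepsilon_\nu\leq C(\epsilon+\ell(\rho_3))$. Letting $\epsilon\to0$ and $\rho_3\to1$ completes the proof. \qed

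\begin{thebibliography}{99}

\bibitem{BlLi} E. Bl{\aa}sten, H. Liu, \emph{Recovering piecewise constant refractive indices by a single far-field pattern}, Inverse Problems 36 (2020), 085005.

\bibitem{BL} C. Borges, J. Lai, \emph{Inverse scattering reconstruction of a three dimensional sound-soft axis-symmetric impenetrable object}, Inverse Problems 36 (2020); arXiv:2005.01541.

\bibitem{CK} D. Colton, R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.

\bibitem{DN} T. Daud\'e, F. Nicoleau, \emph{Direct and inverse scattering at fixed energy for massless charged Dirac fields by Kerr-Newman-de Sitter black holes}, Mem. Amer. Math. Soc. 247 (2017), no. 1170.

\bibitem{DFL} H. Diao, X. Fei, H. Liu, \emph{Uncountably many smooth acoustic media with strictly convex supports sharing a nonzero far-field pattern for a single plane wave}, arXiv:2612.41111.

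\bibitem{EH} J. Elschner, G. Hu, \emph{Acoustic scattering from corners, edges and circular cones}, Arch. Ration. Mech. Anal. 228 (2018), 653--690.

\bibitem{GPS} B. Gustafsson, M. Putinar, H. S. Shapiro, \emph{Restriction operators, balayage and doubly orthogonal systems of analytic functions}, J. Funct. Anal. 199 (2003), 332--378.

\bibitem{HLL} G. Hu, J. Li, H. Liu, \emph{Uniqueness in determining refractive indices by formally determined far-field data}, Appl. Anal. 94 (2015); arXiv:1308.5955.

\bibitem{HSV} G. Hu, M. Salo, E. V. Vesalainen, \emph{Shape identification in inverse medium scattering problems with a single far-field pattern}, SIAM J. Math. Anal. 48 (2016), 152--165.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Ki} A. Kirsch, \emph{An Introduction to the Mathematical Theory of Inverse Problems}, 2nd ed., Springer, 2011, Chapter 6.

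\bibitem{Na} A. Nachman, \emph{Reconstructions from boundary measurements}, Ann. of Math. 128 (1988), 531--576.

\bibitem{No} R. G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. 22 (1988), 263--272.

\bibitem{Ra1} A. G. Ramm, \emph{Recovery of the potential from fixed-energy scattering data}, Inverse Problems 4 (1988), 877--886.

\bibitem{Ra2} A. G. Ramm, \emph{An inverse scattering problem with part of the fixed-energy phase shifts}, Comm. Math. Phys. 207 (1999), 231--247.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Re} T. Regge, \emph{Introduction to complex orbital momenta}, Nuovo Cimento 14 (1959), 951--976.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

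\bibitem{WY} C. Wu, J. Yang, \emph{Nonuniqueness in inverse scattering from a single plane wave: II. Homogeneous media}, arXiv:2612.38270.

\end{thebibliography}

\end{document}
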